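# Martingale solutions of the stochastic compressible Navier–Stokes–Cahn–Hilliard system at and below γ = 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl and Petcu constructed dissipative martingale solutions of a compressible two-phase flow with thermal fluctuations for adiabatic exponents γ > 3. For their class of free energies we prove existence for γ ≥ 3/2 in three dimensions, endpoint included, and for γ > 1 in lower dimensions. For more strongly confining potentials we go below 3/2: to γ > 51/38 for the quartic double well and to γ > 21/16 for the Flory–Huggins potential.

## 1. Results

### 1.1 The model

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^N$, $N\le3$, and $Q=(0,T)\times\mathbb T$. The signs $\int$ and $\iint$ denote integrals over $\mathbb T$ and $Q$. We study
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u+\mathbb K)+\nabla p=\operatorname{div}\mathbb S,\\
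&d(\rho c)+\operatorname{div}(\rho cu)\,dt=\Delta\mu\,dt+\rho\sigma(c)\cdot dW,\qquad
\rho\mu=\rho f_c-\Delta c .
\end{aligned}\tag{1}
$$
Here $W$ is a sequence of independent Brownian motions, and
$$
f=a\rho^{\gamma-1}+H(c)\log\rho+F(c),\qquad p=\rho^2f_\rho,\qquad
\mathbb K=\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2I,
$$
$$
\mathbb S=\eta(c)\big(\nabla u+\nabla u^{T}-\tfrac2N\operatorname{div}u\,I\big)+\zeta(c)\operatorname{div}u\,I .
$$

We always assume:

- $a>0$, and $H\in C^2(\mathbb R)$ with $H',H''$ bounded;
- $\sigma\in C^1(\mathbb R;\ell^2)$ with $\sigma,\sigma'$ bounded;
- $\eta,\zeta$ are bounded and Lipschitz, $\inf\eta>0$, $\zeta\ge0$, and $\inf\zeta>0$ if $N=1$.

The potential is of one of three types, with constants $\kappa,L,\Theta,\Theta_0>0$.

**(A)** $F\in C^2(\mathbb R)$, $|F''|\le L$ and $cF'(c)\ge\kappa c^2-L$.

**(B)** $F\in C^2(\mathbb R)$, $\kappa|c|^{k-2}-L\le F''\le L(1+|c|^{k-2})$ for some $k>2$, and $H$ is bounded.

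**(C)** $F=\frac\Theta2[(1+c)\log(1+c)+(1-c)\log(1-c)]-\frac{\Theta_0}2c^2$, and $\sigma(\pm1)=0$.

Case (A) contains the constitutive hypotheses of [FP].

An *admissible datum* is a triple $(\rho_0,v_0,c_0)\in L^\gamma\times L^2\times H^1$, where $v_0$ stands for $\sqrt{\rho_0}\,u_0$. We require $\rho_0\ge0$, $M:=\int\rho_0>0$, $v_0=0$ on $\{\rho_0=0\}$, and $\rho_0F(c_0)\in L^1$. In case (C) we also require $|c_0|\le1$ and $|\int\rho_0c_0|<M$. Put
$$
E=\int\Big(\tfrac12\rho|u|^2+\rho f+\tfrac12|\nabla c|^2\Big),\qquad
\mathcal D=\int\big(\mathbb S:\nabla u+|\nabla\mu|^2\big),
$$
$$
\mathcal I=\tfrac12\int\big(|\nabla\sigma(c)|^2+\rho f_{cc}|\sigma(c)|^2\big),\qquad
\mathcal M=\int\rho\mu\,\sigma(c),
$$
and let $E_0$ be the energy of the datum.

A *dissipative martingale solution* consists of a stochastic basis carrying $W$, an admissible datum measurable at time $0$, and progressively measurable fields $(\rho,u,c,\mu)$ with the following properties almost surely.

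1. $0\le\rho\in C_w([0,T];L^\gamma)$ and $\rho u,\rho c\in C_w([0,T];L^{2\gamma/(\gamma+1)})$. Moreover $u,\mu\in L^2H^1$, $c\in L^\infty H^1$, $\rho|u|^2,\rho F(c)\in L^\infty L^1$, and $\rho F'(c)\in L^1(Q)$.
2. System (1) holds weakly, with initial values $\rho_0$, $\sqrt{\rho_0}v_0$, $\rho_0c_0$.
3. For $0\le\psi\in C^1[0,T]$ and a.e. $t$,
$$
\psi(t)E(t)+\int_0^t\psi\mathcal D\,ds\le\psi(0)E_0+\int_0^t(\psi'E+\psi\mathcal I)\,ds+\int_0^t\psi\,\mathcal M\cdot dW.\tag{2}
$$
4. In case (C), $|c|\le1$ a.e., and $|c|<1$ a.e. on $\{\rho>0\}$. Products with $\rho$ are defined to be zero on $\{\rho=0\}$.

This is the definition of [FP], with vacuum allowed and the integrability exponents adapted to $\gamma$. Finite initial kinetic energy is also used in the proof in [FP].

**Theorem 1.** *Let $N\le2$ and $\gamma>1$, or let $N=3$ and*
$$
\gamma\ge\frac32\ \text{ in case (A)},\qquad
\gamma>\gamma_k:=\frac{21k-33}{16k-26}\ \text{ in case (B)},\qquad
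\gamma>\frac{21}{16}\ \text{ in case (C)}.
$$
*For every $T>0$ and every Borel probability law on admissible data, system (1) has a dissipative martingale solution with that initial law.*

As $k$ increases from $2$ to $\infty$, $\gamma_k$ decreases from $3/2$ to $21/16$. The quartic double well has $\gamma_4=51/38<7/5$. Case (C) covers both $\gamma=7/5$ and $\gamma=4/3$.

### 1.2 Previous results and what is new

- **The stochastic system.** Feireisl and Petcu [FP] treat potentials of type (A) for $\gamma>3$, with constant viscosities and data having all moments. They assert without proof an extension to $\gamma>3/2$ and $c$-dependent viscosities. I know of no later improvement.
- **The deterministic system.** In bounded three-dimensional domains, existence is known for $\gamma>3/2$. This is due to Abels and Feireisl [AF] for potentials of quadratic growth, and to Basarić and Giorgini [BG] for the Flory–Huggins potential. Elbar and Poulain [EP] treat the quartic potential, with friction, for $\gamma>6$.
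- **A single deterministic fluid.** The threshold $3/2$ was recently lowered to $4/3$ on the torus by Hong, Peng and Zhu [HPZ], and to $9/8$ on $\mathbb R^3$ by Liu and Zhang [LZ]. These results do not cover the capillary stress $\mathbb K$, which is indefinite and which the energy bounds only in $L^1_x$.

Theorem 1 proves the extension asserted in [FP], reaches its endpoint, and goes below it in cases (B) and (C). To my knowledge, the three-dimensional statements with $\gamma\le3/2$ are new even when $\sigma=0$. I do not improve the single-fluid exponent $9/8$, and I do not claim that the thresholds are optimal.

There are four main ingredients.

- Proposition 2 is a pressure inequality. The idea of testing with a transport potential of bounded Hessian is that of [HPZ], following Serre [S]. We add a density ceiling which confines the potential to a small set. This lets us handle stresses that are merely equi-integrable.
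- Lemma 3 gives higher integrability of $\mathbb K$ in cases (B) and (C).
- Lemma 4 gives the effective viscous flux identity from equi-integrability alone.
- Lemma 6 excludes concentration of $\rho c^2$ at the endpoint of case (A).

### 1.3 Conventions

"Equi-integrable" includes boundedness in $L^1$. Fix a smooth odd nondecreasing function $\tau$ that is concave on $[0,\infty)$, equal to the identity on $[-1,1]$, and constant on $[2,\infty)$. Put $\tau_R(z)=R\tau(z/R)$.

In all cases of the theorem, $L^\gamma$ embeds compactly in $H^{-1}$. Poincaré's inequality gives
$$
\|z\|_{H^1}\le C\big(1+\|\rho\|_\gamma/M\big)\|\nabla z\|_2+\frac CM\Big|\int\rho z\Big|.\tag{3}
$$
Korn's inequality gives $\int\mathbb S:\nabla u\ge C^{-1}\|\nabla u\|_2^2$.

## 2. A pressure inequality

**Proposition 2.** *Let $\rho,P\ge0$, let $\rho,\rho|u|^2\in L^\infty L^1$ and $P,\Sigma\in L^1(Q)$, and suppose that*
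$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u+PI+\Sigma)=0 .
$$
*Let $M>0$ be the mass and $B_0=\operatorname{ess\,sup}_t\int\rho|u|+\iint(\rho|u|^2+P)$. For all $K\ge2$, $\Lambda\ge M/|\mathbb T|$, $\Gamma\ge1$ and $s>0$,*
$$
\iint_{\{\rho>\Lambda K^N\}}P\le C_N\Big(\frac{B_0}K+\frac{s}{K\Lambda^\Gamma}\iint\rho^\Gamma+\iint(|\Sigma|-s)_+\Big).\tag{4}
$$

*Proof.* Regard functions on $\mathbb T$ as periodic functions on $\mathbb R^N$. For continuous $\psi\ge0$, form the Lasry–Lions regularization [LL]
$$
v_\psi(z)=\max_y\big(-\psi(y)-\tfrac12|z-y|^2\big),\qquad
\phi_\psi(x)=\min_z\big(v_\psi(z)+\tfrac K2|x-z|^2\big).
$$
Then $-\psi\le\phi_\psi\le0$. For a nonnegative measure $\varrho$ of mass $M$, set
$$
\mathcal F(\varrho)=\inf_{\psi\ge0}\Big(\Lambda\int\psi+\int\phi_\psi\,d\varrho\Big).
$$

The infimum is attained. Indeed, replacing $\psi(y)$ by $\max_z(-v_\psi(z)-\frac12|z-y|^2)\in[0,\psi(y)]$ leaves $v_\psi$ unchanged and makes $\psi$ uniformly Lipschitz. Subtracting $\min\psi$ does not increase the functional, because $\Lambda|\mathbb T|\ge M$. So Arzelà–Ascoli applies.

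In Steps 1–3, $\varrho$ is smooth and positive, $\psi$ is a minimizer, and $\phi=\phi_\psi$.

**Step 1: convexity.** The function $v_\psi(z)+\frac12|z|^2$ is a supremum of affine functions of $(z,\psi)$. The quadratic form $\frac K2|x-z|^2+|x|^2-\frac12|z|^2$ is nonnegative. Hence $\phi_\psi(x)+|x|^2$ is jointly convex in $(x,\psi)$. Also $\phi-\frac K2|x|^2$ is concave. Therefore
$$
\phi\in C^{1,1},\qquad -2I\le D^2\phi\le KI,\qquad|\nabla\phi|\le C_N,
$$
where the last bound uses periodicity and semiconvexity.

Let $\xi$ be a continuous periodic vector field. The function
$$
j(h)=\mathcal F((\mathrm{id}+h\xi)_\#\varrho)+h^2\int\varrho|\xi|^2
$$
is convex, being the infimum over $\psi$ of a function jointly convex in $(h,\psi)$. Keeping $\psi$ fixed gives $j(h)\le j(0)+h\int\varrho\nabla\phi\cdot\xi+O(h^2)$ for both signs of $h$. This identifies $j'(0)$, and so
$$
\mathcal F((\mathrm{id}+\xi)_\#\varrho)\ge\mathcal F(\varrho)+\int\varrho\nabla\phi\cdot\xi-\int\varrho|\xi|^2.\tag{5}
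$$

**Step 2: small support.** For $h>0$, the potential associated with $(\psi-h)_+$ is at most $\min(\phi+h,0)$. Minimality and $-\phi\le\psi$ give
$$
\Lambda\int\min(h,-\phi)\le\Lambda\int\min(h,\psi)\le\int\varrho\min(h,-\phi).
$$
Divide by $h$ and let $h\to0$. For $S=\{\phi<0\}$ we get $\Lambda|S|\le\int_S\varrho$, and hence $|S|\le\Lambda^{-\Gamma}\int\varrho^\Gamma$. Since $D^2\phi=0$ a.e. outside $S$, $D^2\phi\ge-2I$ and $\int\Delta\phi=0$,
$$
\int|D^2\phi|\le C|S|\le C\Lambda^{-\Gamma}\int\varrho^\Gamma.\tag{6}
$$

**Step 3: large Laplacian at high density.** Let $V(z)=v_\psi(z)+\frac12|z|^2$. The minimizer in the definition of $\phi(x)$ is $z(x)=x-\nabla\phi(x)/K$. It is the unique point $z$ with $Kx-(K-1)z\in\partial V(z)$. Put
$$
y(x)=Kx-(K-1)z(x)=x+(1-1/K)\nabla\phi(x).
$$
Let $G$ be the set where $\nabla\phi$ is differentiable and all eigenvalues of $D^2\phi$ are less than $K$.

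For $x\in G$ we have $\partial V(z(x))=\{y(x)\}$. Otherwise $z(\cdot)$ would be constant on a segment starting at $x$, although $Dz(x)$ is invertible. Thus $y(x)$ is the unique maximizer in the definition of $v_\psi(z(x))$. Consequently, for continuous $\chi\ge0$,
$$
\limsup_{h\downarrow0}\frac{\phi_{\psi+h\chi}(x)-\phi(x)}h\le-\chi(y(x))\qquad(x\in G).
$$
The quotient is nonpositive at every $x$. Minimality and Fatou's lemma give $\int_G\varrho\,\chi(y(x))\,dx\le\Lambda\int\chi$.

For compact $A\subset G$ it follows, by the area formula, that
$$
\int_A\varrho\le\Lambda|y(A)|\le\Lambda\int_A|\det Dy|\le\Lambda K^N|A|.
$$
So $\varrho\le\Lambda K^N$ a.e. on $G$. Almost everywhere outside $G$, one eigenvalue of $D^2\phi$ equals $K$. Hence
$$
\Delta\phi\ge K\mathbf 1_{\{\varrho>\Lambda K^N\}}-2N.\tag{7}
$$

**Step 4: dynamics.** Mollify the equations at scale $r$, using the heat kernel in space and a compactly supported kernel in time. Then $\rho_r>0$. Put $w=(\rho u)_r/\rho_r$ and $\mathcal R=(\rho u\otimes u)_r-\rho_rw\otimes w\ge0$. The acceleration $\dot w=\partial_tw+w\cdot\nabla w$ satisfies
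$$
\rho_r\dot w=-\operatorname{div}(\mathcal R+P_rI+\Sigma_r).
$$
The flow of $w$ gives $\rho_r(t+h)=(\mathrm{id}+\xi_h)_\#\rho_r(t)$ with $\xi_h=hw+\frac12h^2\dot w+O(h^3)$.

Let $\Phi(t)=\mathcal F(\rho_r(t))$. By (5), $\Phi$ is Lipschitz with constant at most $CB_0$. Adding (5) for $\xi_h$ and $\xi_{-h}$ gives
$$
\frac{\Phi(t+h)+\Phi(t-h)-2\Phi(t)}{h^2}\ge\int D^2\phi:(\mathcal R+P_rI+\Sigma_r)-2\int\rho_r|w|^2-O(h).
$$
By (6) and (7), the right side is at least
$$
K\int_{\{\rho_r>\Lambda K^N\}}P_r-C\int(P+\rho|u|^2)_r-\frac{Cs}{\Lambda^\Gamma}\int\rho_r^\Gamma-CK\int(|\Sigma_r|-s)_+-O(h).
$$
This expression no longer involves $\phi$. The time integral of the second difference quotient is at most $2\operatorname{Lip}\Phi$. Integrate, let $h\to0$, and then let $r\to0$ using Jensen's inequality and Fatou's lemma. ∎

## 3. Higher integrability of the capillary stress

**Lemma 3.** *Let $N=3$, $\alpha=k-2>0$ and $q=\frac{9\alpha+6}{7\alpha+6}$. Let $F\in C^2(\mathbb R)$ satisfy $F''\ge\kappa|c|^\alpha-L$. Suppose that $0\le\rho\in L^6$, $\mu\in H^1$, $c\in W^{2,12/7}$, $|\ell|\le L|\log\rho|$, and*
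$$
-\Delta c=\rho(g-\ell),\qquad g=\mu-F'(c).
$$
*Then, with $C=C(k,\kappa,L)$,*
$$
\sup_{t>0}t^{2q}\,|\{|\nabla c|>t\}|\le CU,\qquad U:=\int\big(1+|\nabla\mu|^2+|\nabla c|^2+\rho|c|^k+\rho^{3/2}\big).
$$

*Proof.* Put $\vartheta=\alpha/(\alpha+1)$. For a small constant $e>0$, define $w=\max(|g|^\vartheta,|ec|^\alpha)$ and
$$
Z(g,c)=\begin{cases}
g|g|^\vartheta-\frac14ec\,|g|^{2\vartheta},&|ec|^{\alpha+1}<|g|,\\[2pt]
g|ec|^\alpha-\frac14\operatorname{sgn}(c)|g|^{1+\vartheta},&|ec|^{\alpha+1}\ge|g|.
\end{cases}
$$
The two formulas agree on the interface. In both regions,
$$
|Z-gw|\le\tfrac14|g|w,\qquad\tfrac12w\le Z_g\le\tfrac52w .
$$
In the first region $Z_c=-\frac e4w^2$. In the second, $|Z_c|\le\alpha ew^2$ and $(F''+L)Z_g\ge\frac12\kappa e^{-\alpha}w^2$. So we can fix $e$ such that, in both regions,
$$
(F''+L)Z_g-Z_c\ge\tfrac e4w^2 .
$$

We have $c\in L^\infty\cap W^{1,4}$ and $g\in H^1$. Hence $Z(g,c)\in W^{1,3/2}$ is an admissible test function. On the interface either formula may be used in the chain rule. Since $\nabla g=\nabla(\mu+Lc)-(F''+L)\nabla c$, testing gives
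$$
\tfrac34\int\rho g^2w+\tfrac e4\int w^2|\nabla c|^2\le\tfrac52\int w|\nabla c||\nabla(\mu+Lc)|+\tfrac54\int\rho|\ell||g|w .
$$
Where $|g|\ge4|\ell|$, the last term is absorbed on the left. Elsewhere its integrand is at most $C\rho(1+|\ell|^k+|c|^k)$. Therefore
$$
\int\rho|g|^{2+\vartheta}+\int|c|^{2\alpha}|\nabla c|^2\le CU.\tag{8}
$$

Let $s=\frac{9\alpha+6}{7\alpha+5}<\frac97$, so that $\frac1s=\frac23+\frac1{3(2+\vartheta)}$. Young's inequality gives $|\rho g|^s\le\rho|g|^{2+\vartheta}+\rho^{3/2}$. Thus $\|D^2c\|_s^s\le CU$.

With a standard mollifier $J_r$, decompose
$$
\nabla c=(\nabla c-J_r*\nabla c)+J_r*\nabla(c-\tau_\lambda(c))+\nabla J_r*\tau_\lambda(c).
$$
For $r=C_0\lambda/t$ with $C_0$ large, the last term is at most $t/3$. The first has $L^s$ norm at most $Cr\|D^2c\|_s$. By (8), the second has squared $L^2$ norm at most $C\lambda^{-2\alpha}U$. Hence
$$
|\{|\nabla c|>t\}|\le CU\big((\lambda t^{-2})^s+t^{-2}\lambda^{-2\alpha}\big).
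$$
For $\lambda=t^{2/(7\alpha+6)}$, both terms in parentheses equal $t^{-2q}$. ∎

## 4. Compensated compactness between $L^1$ and $L^\infty$

Let $\square=(-1,1)^{1+N}$. Call a sequence *negligible of order $j$* if it is a sum of space-time derivatives, of order at most $j$, of sequences tending to $0$ in $L^1(\square)$.

**Lemma 4.** *Let $\partial_v=\partial_t+v\cdot\nabla_x$ with $v\in\mathbb R^N$. Let $G_n$ be equi-integrable and $b_n$ uniformly bounded on $\square$, both tending to $0$ in distributions. Suppose that $\Delta_xG_n$ is negligible of order $2$ and $\partial_vb_n$ is negligible of order $1$. Then $\int_\square\varphi^2G_nb_n\to0$ for all $\varphi\in C_c^\infty(\square)$.*

*Proof.* Regard $V_n=\varphi G_n$ and $Z_n=\varphi b_n$ as functions on the $(1+N)$-dimensional torus. Let $\mathcal E=(\partial_v^2+\Delta_x)^{-1}$, defined as zero on constants, and let $A=\Delta_x\mathcal E$.

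Second derivatives of $\mathcal E$ are Calderón–Zygmund operators. We extend them to $L^1$ by the weak $(1,1)$ bound; identities between them extend by mollification. Derivatives of $\mathcal E$ of order at most one have integrable kernels. They therefore map $L^1$-bounded, distributionally null sequences to strongly null ones.

By the Leibniz rule, $AV_n\to0$ and $(1-A)Z_n\to0$ in measure. The second sequence is bounded in $L^4$, so it tends to $0$ in $L^2$.

We now use the Calderón–Zygmund decomposition in the manner of Bourgain [B]. Write $V_n=g_n+h_n$ at height $\lambda$, and let $\Omega_n$ be the union of the enlarged bad cubes. By equi-integrability there is a function $\omega(\lambda)$, tending to $0$ as $\lambda\to\infty$, such that
$$
\lambda|\Omega_n|+\|h_n\|_1+\|Ah_n\|_{L^1(\Omega_n^c)}\le\omega(\lambda),\qquad\|g_n\|_2^2\le C\lambda .
$$
Cauchy–Schwarz gives $\|Ag_n\|_{L^1(\Omega_n)}\le C\sqrt\omega$. Outside $\Omega_n$, use
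$$
|Ag_n|\le|Ah_n|+\min(|Ag_n|,|AV_n|).
$$
The last term is bounded in $L^2$ and tends to $0$ in measure. So $\limsup_n\|Ag_n\|_1\le\omega+C\sqrt\omega$. Finally,
$$
\int V_nZ_n=\int h_nZ_n+\int(Ag_n)Z_n+\int g_n(1-A)Z_n .
$$
Let $n\to\infty$ and then $\lambda\to\infty$. ∎

## 5. Approximate solutions

We use a variant of the scheme in [FP], with three successive limits:

- **(I)** the Galerkin parameter $m\to\infty$;
- **(II)** the artificial diffusion $\varepsilon\to0$;
- **(III)** the artificial pressure $\delta\to0$.

In each limit, constants may depend on the parameters that stay fixed.

### 5.1 Initial data

Every initial law is a countable convex combination of laws for which, with some deterministic $R_0$,
$$
\|\rho_0\|_\gamma+\|v_0\|_2+\|c_0\|_{H^1}+\Big|\int\rho_0F(c_0)\Big|+M^{-1}<R_0,
$$
and, in case (C), $|\int\rho_0c_0|<(1-1/R_0)M$. It suffices to treat such laws, since we can take the disjoint union of the resulting probability spaces.

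Call a datum *regular* if $\rho_0$ is smooth and positive, $u_0$ and $c_0$ are trigonometric polynomials, and $\max|c_0|<1$ in case (C). Every datum is a limit of regular ones, with convergence of $\int\rho_0F(c_0)$. To see this, first truncate $c_0$, or shrink it in case (C), and then smooth.

By separability, the random datum is an a.s. limit, in this sense, of random data that take finitely many regular values and obey the same bounds. Fix $\beta>\max(6,\gamma)$. To the $j$-th approximate datum attach $\delta=\delta_j\to0$, so small that $\delta\int\rho_0^\beta\le1/j$ and that the modifications below do not change $F$ or $H$ on the range of $c_0$. The initial energies are then uniformly bounded and converge a.s.

### 5.2 Coefficients

In case (A), let $F_\delta=F$, $H_\delta=H\circ\tau_{1/\delta}$ and $k=2$. In case (B), let $F_\delta=F$ and $H_\delta=H$.

In case (C), fix $k>2$. If $N=3$, take it so large that $\gamma>\gamma_k$ and $\frac1k+\frac{1-1/k}\gamma\le\frac56$. Let $H_\delta=H\circ\tau_2$, $F_\delta(0)=F_\delta'(0)=0$, and
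$$
F_\delta''(c)=\Theta\,\frac{\max(1,|c|)^{k-2}}{\max(1-c^2,\delta)}-\Theta_0 .
$$
Then $F_\delta$ is of type (B), with a lower bound on $F_\delta''$ independent of $\delta$.

For $\varepsilon>0$, define $F_*$ by $F_*(0)=F_\delta(0)$ and $F_*'=F_\delta'\circ\tau_{R(\varepsilon)}$. Here $R(\varepsilon)\to\infty$ so slowly that $|F_*'|\le\varepsilon^{-1/4}$ for small $\varepsilon$. For $\varepsilon=0$, put $F_*=F_\delta$. The approximate problems use the free energy
$$
f=a\rho^{\gamma-1}+\delta\rho^{\beta-1}+H_\delta(c)\log\rho+F_*(c).
$$
Its pressure is $p=P+\rho H_\delta(c)$, where $P=a(\gamma-1)\rho^\gamma+\delta(\beta-1)\rho^\beta$.

Integrating the definitions gives, uniformly in each limit,
$$
F_*\ge-C,\qquad F_*''\ge-C,\qquad|c|+H_\delta^2+|F_*'||\sigma|+|F_*''||\sigma|^2\le C(1+|F_*|).\tag{9}
$$
For $\varepsilon>0$ the constant depends only on $\delta$. The factors $|\sigma|$ are needed only in limit (III) of case (C). There one uses $|\sigma(c)|\le C\big||c|-1\big|$ and, for $|c|>1$,
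$$
(|c|-1)|F_\delta'(c)|+\delta^{-1}(|c|-1)^2|c|^{k-2}\le C(1+|F_\delta(c)|).\tag{10}
$$
In limit (III) we also have $|c|^k\le C(1+|F_\delta|)$ in all cases.

By (9), $C^{-1}\mathcal N-C\le E\le C\mathcal N$, where
$$
\mathcal N=1+\int\big(\rho|u|^2+\rho^\gamma+\delta\rho^\beta+\rho|F_*(c)|+|\nabla c|^2\big).
$$

### 5.3 The Galerkin system

Let $\Pi$ be the orthogonal projection onto trigonometric polynomials of degree at most $m$ in each variable. Let $\sigma_m$ be the corresponding Fejér mean of $\sigma(c)$. We seek $u,c,\mu$ in the range of $\Pi$ such that
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=\varepsilon\Delta\rho,\\
&\Pi\big[\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u-\mathbb S)+\nabla p-\varepsilon\Delta(\rho u)-\rho(\mu-f_c)\nabla c\big]=0,\\
&d\,\Pi(\rho c)=\Pi\big[\Delta\mu-\operatorname{div}(\rho cu)+\varepsilon c\Delta\rho\big]dt+\Pi(\rho\sigma_m)\cdot dW,\\
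&\Pi[\rho(\mu-f_c)]=-\Delta c .
\end{aligned}\tag{11}
$$
Given $u$, the first equation determines $\rho$, with
$$
\rho\ge\min\rho_0\,\exp\Big(-\int_0^t\|\operatorname{div}u\|_\infty\,ds\Big).
$$
Thus $z\mapsto\Pi(\rho z)$ is invertible on the range of $\Pi$. The remaining equations form a finite-dimensional Itô equation for $(u,c)$. Its coefficients are nonanticipative, locally Lipschitz functionals of the path, and the noise in $dc$ is $\sigma_m\cdot dW$. Picard iteration gives a maximal solution.

Test the momentum equation with $u$, and apply Itô's formula to $\int(\rho f+\frac12|\nabla c|^2)$. Use the identities
$$
\int(\rho f_c-\Delta c)\,dc=\int\rho\mu\,dc,\qquad\rho\nabla(\rho f)_\rho=\nabla p+\rho f_c\nabla c .
$$
The work terms cancel, leaving
$$
dE+\Big(\mathcal D+\varepsilon\int\rho|\nabla u|^2\Big)dt=\Big(\mathcal I+\varepsilon\int(\rho f)_\rho\Delta\rho\Big)dt+\mathcal M\cdot dW,
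$$
with $\sigma_m$ in place of $\sigma(c)$ in $\mathcal I$ and $\mathcal M$. By the last equation of (11) and by (9),
$$
\mathcal M=\int(\rho f_c\sigma_m+\nabla c\cdot\nabla\sigma_m),\qquad|\mathcal M|+|\mathcal I|\le C\mathcal N.\tag{12}
$$

We have $(\rho f)_{\rho\rho}\ge2\delta\rho^{\beta-2}-C_\delta/\rho$ and $|(\rho f)_{\rho c}|^2\le C_\delta\varepsilon^{-1/2}(\rho^{-1}+\rho^{\beta-2})$. Put $\mathcal G=\varepsilon\int(|\nabla\rho|^2+|\nabla\rho^{\beta/2}|^2)$. Young's inequality gives
$$
\varepsilon\int(\rho f)_\rho\Delta\rho\le-C_\delta^{-1}\mathcal G+C_\delta\,\varepsilon\int\frac{|\nabla\rho|^2}\rho+C_\delta\sqrt\varepsilon\,\|\nabla c\|_2^2 .
$$
Moreover,
$$
\varepsilon\int\frac{|\nabla\rho|^2}\rho=-\frac d{dt}\int\rho\log\rho-\int\rho\operatorname{div}u .
$$
Thus (2) holds, with the additional dissipation $C_\delta^{-1}\mathcal G$, when $E$ and $\mathcal I$ are replaced by
$$
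\tilde E=E+C_\delta\int\rho\log\rho,\qquad
\tilde{\mathcal I}=\mathcal I-C_\delta\int\rho\operatorname{div}u+C_\delta\sqrt\varepsilon\,\|\nabla c\|_2^2.\tag{13}
$$

Since $\tilde{\mathcal I}\le\frac12\mathcal D+C\mathcal N$, stopping and the Burkholder–Davis–Gundy and Gronwall inequalities give
$$
\mathbb E\Big(\operatorname*{ess\,sup}_t\mathcal N+\int_0^T(\mathcal D+\mathcal G)\,dt\Big)^r\le C\qquad(1\le r<\infty),\tag{14}
$$
with $C$ independent of $m$ and $\varepsilon$. Together with the lower bound on $\rho$, this excludes explosion.

### 5.4 Bounds at the later levels

Section 7 shows that limit (I) produces a solution of (11) with $\Pi=\mathrm{id}$, $\sigma_m=\sigma(c)$ and capillary force $-\operatorname{div}\mathbb K$. It satisfies (2) in the form (13). Limit (II) produces a solution of (1)–(2) for the free energy of §5.2 with $\varepsilon=0$. We call it a *$\delta$-solution*. Both inherit (14) by lower semicontinuity.

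For $\delta$-solutions, the same Gronwall argument applied to (2) and (12) gives (14) uniformly in $\delta$.

At every level, (3) and $\int\rho\mu=\int\rho f_c$ give
$$
\|c\|_{H^1}\le C\mathcal N^2,\qquad\|u\|_{H^1}+\|\mu\|_{H^1}\le C\mathcal N(1+\mathcal D^{1/2}).\tag{15}
$$
The only exception is the bound on $\mu$ in limit (III) of case (C), which is replaced by Lemma 5.

Write $g=\mu-F_*'(c)$ and $\ell=H_\delta'(c)\log\rho$. After limit (I) we have $-\Delta c=\rho(g-\ell)$. Testing with $g$ and using $F_*''\ge-C$ gives
$$
\int\rho(g^2+\ell^2)\le C(\mathcal N+\mathcal D).\tag{16}
$$
Since $\rho\in L^\infty L^6$, this bounds $c$ in $L^2W^{2,12/7}$ uniformly in $\varepsilon$. So $\delta$-solutions have this regularity too. In particular $c(t)$ is bounded and $g(t)\in H^1$ for a.e. $t$, and (16) holds uniformly in $\delta$.

In limit (I), $\sqrt\rho\,g$ and $\sqrt\rho\,\ell$ are bounded in $L^2(Q)$ directly by (15), because $F_*'$ is bounded.

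## 6. Two estimates for δ-solutions

These lemmas are used only in limit (III).

**Lemma 5.** *In case (C), $\|\mu\|_{L^2H^1}$ is bounded in probability as $\delta\to0$.*

*Proof.* Let $\bar c=M^{-1}\int\rho c$. By (10),
$$
\Big|\int\rho\sigma(c)\Big|\le C\int\rho|1-c|\le C\big(|1-\bar c|+\sqrt{\delta\mathcal N}\big).
$$
Apply Itô's formula to $\log(1-\bar c)$, stopped when $1-\bar c$ first equals a small number $s>0$. By (14), its absolute value at time $T$ has expectation at most $C(1+\delta/s^2)$. The same holds for $1+\bar c$. Thus
$$
\limsup_{\delta\to0}\mathbb P\big(\sup_t|\bar c|\ge1-s\big)\le C/|\log s| .
$$

On the complementary event we argue as in [BG]. The function $F_\delta'+\Theta_0c$ is odd, increasing, and uniformly bounded on $|c|\le1-s/2$. Hence
$$
|F_\delta'(c)|\le C_s(1+c^2)+\tfrac2sF_\delta'(c)(c-\bar c).
$$
We have $\int\rho(c-\bar c)=0$. Our choice of $k$ and Hölder's inequality give $\|\rho(c-\bar c)\|_{H^{-1}}\le C\mathcal N$. Testing the equation for $\mu$ with $c-\bar c$ therefore gives
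$$
\int\rho F_\delta'(c)(c-\bar c)\le C\mathcal N(1+\|\nabla\mu\|_2).
$$
This controls $\int\rho\mu=\int\rho f_c$ in $L^2(0,T)$. Now use (3). ∎

**Lemma 6.** *In case (A) with $N=3$ and $\gamma=3/2$,*
$$
\lim_{\lambda\to\infty}\sup_\delta\mathbb E\iint_{\{|c|>\lambda\}}\rho c^2=0 .
$$

*Proof.* **Step 1: an Itô formula in the presence of vacuum.** Let $B\in C^2(\mathbb R)$ be non-affine with $B''$ bounded. We claim that, in integrated form for a.e. $t$,
$$
d\int\rho B(c)=\int B''(c)\big(\tfrac12\rho|\sigma|^2-\nabla c\cdot\nabla\mu\big)\,dt+\int\rho B'(c)\sigma\cdot dW.\tag{17}
$$
Because $\beta>6$, the equation for $\mu$ gives $\Delta c\in L^2L^s$ for some $s>3$. So $c\in L^2W^{1,\infty}$.

Let a subscript $r$ denote convolution in $x$ with a mollifier $J_r$ that is positive exactly on the open ball of radius $r$. For $b\in\mathbb R$ and $h>0$, apply Itô's formula at a fixed $x$ to
$$
(\rho_r+h)\,B\Big(\frac{(\rho c)_r+hb}{\rho_r+h}\Big),
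$$
and let $h\to0$ by dominated convergence. Put $\hat c=(\rho c)_r/\rho_r$ on $\{\rho_r>0\}$ and $\hat c=b$ elsewhere. The result is
$$
d(\rho_rB(\hat c))=\big(B(\hat c)-\hat cB'(\hat c)\big)d\rho_r+B'(\hat c)\,d(\rho c)_r+B''(\hat c)\frac{|(\rho\sigma)_r|^2}{2\rho_r}\,dt .
$$
Where $\rho_r(t,x)=0$, the density vanishes on the whole ball about $x$. The only term depending on $b$ is therefore $B'(b)\mathbf 1_{\{\rho_r=0\}}\Delta\mu_r\,dt$. Comparing two values of $b$ shows that $\Delta\mu_r=0$ a.e. on $\{\rho_r=0\}$. We may thus redefine $\hat c=c$ there. Then $|\hat c-c|\le r\|\nabla c\|_\infty$ everywhere.

Integrate in $x$. The convective terms add up to
$$
-\int\!\!\int\nabla J_r(x-y)\cdot(\rho u)(y)\,\big[B(\hat c(x))+B'(\hat c(x))(c(y)-\hat c(x))\big]\,dy\,dx .
$$
The bracket equals $B(c(y))+O(r^2\|\nabla c\|_\infty^2)$, and $\int\nabla J_r=0$. So this expression is $O(r\|\nabla c\|_\infty^2\|\rho u\|_1)$.

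Replacing $\hat c$ by $c$ in $\int B'(\hat c)\Delta\mu_r$ costs at most $Cr\|\nabla c\|_\infty\|\Delta\mu_r\|_2$. Here $r\Delta\mu_r\to0$ in $L^2(Q)$, because $\mu\in L^2H^1$. The other terms converge directly as $r\to0$. This proves (17).

**Step 2: a slowly varying weight.** For $0<e<1$, let $\chi(s)=\min(1,e\log(1+|s|))$. Define $B$ by $B''=\chi$ and $B(0)=B'(0)=0$. Then
$$
|s\chi'(s)|\le e,\qquad0\le\chi(Rs)-\chi(s)\le e\log R\ \ (R\ge1),\qquad\tfrac18s^2\chi(s/2)\le B(s)\le s^2\chi(s).
$$
Put $G=|c|+|\mu|$, $l=1+|\log\rho|$, and
$$
U=\|\nabla c\|_2^2+\|\nabla\mu\|_2^2+\int\rho(c^2+\mu^2+l^3).
$$
Since $\gamma=3/2$, the bounds (14) and (15) give $\mathbb E\int_0^TU\,dt\le C$.

Test $-\Delta c=\rho(\mu-f_c)$ with $\max(-e|\mu|,\min(c,e|\mu|))$. This gives
$$
\int_{\{|c|<e|\mu|\}}|\nabla c|^2\le CeU .
$$
Outside this set, $\chi(G)-\chi(c)\le e\log(1+1/e)$. Consequently,
$$
\Big|\int(\chi(G)-\chi(c))\nabla c\cdot\nabla\mu\Big|\le C\sqrt e\,U .
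$$
Testing the same equation with $\mu\chi(G)$ now yields
$$
-\int\chi(c)\nabla c\cdot\nabla\mu\le\int\rho(f_c-\mu)\mu\,\chi(G)+C\sqrt e\,U .
$$
The integrand on the right is positive only where $|\mu|\le|f_c|\le C\max(|c|,l)$. There it is at most
$$
C\rho\big(c^2\chi(Cc)+l^2\chi(Cl)\big)\le C\rho B(c)+Ce\rho(c^2+l^3).
$$
The Itô correction in (17) is at most $CeU$. Taking expectations and applying Gronwall's lemma gives
$$
\mathbb E\iint\rho B(c)\le C\,\mathbb E\int\rho_0c_0^2\chi(c_0)+C\sqrt e .
$$
The approximate initial values of $\rho c^2$ converge in $L^1(\Omega\times\mathbb T)$. So the right side tends to $0$ as $e\to0$, uniformly in $\delta$. Finally, $B(c)\ge c^2/8$ for $|c|\ge2\exp(1/e)$. ∎

## 7. Passing to the limit

We treat the three limits together. The index $n$ labels the approximating sequence, and $F_n,H_n$ are its coefficients. Limit quantities are formed with the coefficients of the next level.

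### Step 0. Almost sure convergence

Let $\Xi_n$ be the sum of the random variable in parentheses in (14) and the norms $\|c_n\|_{L^\infty H^1}$ and $\|(u_n,\mu_n)\|_{L^2H^1}$. In the situation of Lemma 6, add
$$
\sum_j2^j\iint_{\{|c_n|>\lambda_j\}}\rho_nc_n^2,
$$
where $\lambda_j$ is chosen so that the $j$-th integral has expectation at most $4^{-j}$. By Sections 5 and 6, $\Xi_n$ is bounded in probability.

The drifts of $\rho_n$, $\Pi(\rho_nu_n)$ and $\Pi(\rho_nc_n)$ are bounded in $L^2H^{-4}$ in terms of $\Xi_n$. The noise coefficient is bounded by $CM$ in Hilbert–Schmidt norm into $H^{-4}$. By Kolmogorov's criterion, these three processes are tight in $C([0,T];H^{-5})$.

Apply Skorokhod's theorem jointly to them, to $(u_n,c_n,\mu_n)\in H^{-1}(Q)$, and to the data, the initial energies, $W_n$ and $\Xi_n$. On a new probability space a subsequence converges a.s. In particular $\sup_n\Xi_n<\infty$ a.s.

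We use the following standard facts [BFH, Chapter 2, in particular Lemma 2.6.6 and Theorem 2.9.1].

- The equations and energy inequalities are preserved under equality in law.
- The limit $W$ is a Wiener process for the augmented filtration generated by the data and the history of the limit variables. The limit fields have progressively measurable versions.
- If progressively measurable integrands converge in probability in $L^2(0,T;\ell^2)$, then their Itô integrals against $W_n$ converge in probability in $L^2(0,T)$ to the integral against $W$.

Steps 1–5 are pathwise. Further subsequences may depend on the sample point. This is harmless, because the limit $(\rho,u,c,\mu)$ is already fixed. A bar denotes a weak limit.

### Step 1. Convergence of $u_n$ and $c_n$

We have $\rho_n\to\rho$ in $C([0,T];H^{-1})$. Let $z_n$ be $c_n$ or a component of $u_n$. Then $z_n\rightharpoonup z$ in $L^2H^1$. Hence $\rho_nz_n\to\rho z$ in $C([0,T];H^{-5})$, with a bound in $L^\infty L^{2\gamma/(\gamma+1)}$.

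The functions $y_n=\arctan z_n$ are approximated by their spatial mollifications in every $L^s(Q)$, $s<\infty$, uniformly in $n$. Therefore $\iint\rho_nz_ny_n\to\iint\rho z\bar y$. Since $z_ny_n$ is bounded in $L^2H^1$, we may replace $\rho_n$ by $\rho$ on the left. It follows that
$$
\iint\rho\,(z_n-z)(\arctan z_n-\arctan z)\to0 .
$$
Thus
$$
(u_n,c_n)\to(u,c)\text{ in measure on }\{\rho>0\},\qquad\rho_n\to0\text{ in }L^1(\{\rho=0\}).\tag{18}
$$

Next,
$$
\lim_{\lambda\to\infty}\sup_n\iint_{\{|c_n|>\lambda\}}\rho_nc_n^2=0.\tag{19}
$$
This follows from Sobolev's inequality if $\delta$ is fixed, if $N\le2$, or if $\gamma>3/2$. In limit (III) of cases (B) and (C), it follows from the bound on $\rho_n|c_n|^k$. In the remaining case it is part of the bound on $\Xi_n$.

Test the equation for $\mu_n$ with $c_n-\tau_\lambda(c)$. In limit (I), use $\Pi\tau_\lambda(c)$, which converges to $\tau_\lambda(c)$ in $L^2H^1$. By (16) and (18),
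$$
\limsup_n\iint|\nabla c_n|^2\le\iint\tau_\lambda'(c)|\nabla c|^2+C\sup_n\Big(\iint_{\{|c_n|>\lambda\}}\rho_nc_n^2\Big)^{1/2}.
$$
By (19), $\nabla c_n\to\nabla c$ in $L^2(Q)$. Every time slice of $\{\rho>0\}$ has positive measure, so (18) also gives convergence of the spatial means. Hence
$$
c_n\to c\ \text{ in }L^2H^1,\qquad\mathbb K_n\to\mathbb K\ \text{ in }L^1(Q).\tag{20}
$$

### Step 2. The pressure does not concentrate

Put $\Gamma=3/2$ if $N=3$, and $\Gamma=\gamma$ otherwise. We show that
$$
P_n\ \text{ and }\ \rho_n^\Gamma\ \text{ are equi-integrable on }Q.\tag{21}
$$

*Limit (I).* The sequence $\rho_n^{\beta/2}$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$. This gives (21). The Aubin–Lions lemma also gives $\rho_n\to\rho$ in $L^2(Q)$.

*Limit (II).* Test the momentum equation with $\xi=\nabla\Delta^{-1}(\rho_n-M/|\mathbb T|)$. This is admissible because $P_n\in L^{5/3}(Q)$. The field $\xi$ is bounded in $L^\infty W^{1,6}$. The fields
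$$
\partial_t\xi=-\nabla\Delta^{-1}\operatorname{div}(\rho_nu_n)+\varepsilon\nabla\rho_n,\qquad\varepsilon\Delta\xi=\varepsilon\nabla\rho_n,\qquad\rho_nu_n
$$
are bounded in $L^2(Q)$. The terms $\rho_nu_n\otimes u_n$, $\mathbb K_n$, $\mathbb S_n$ and $\rho_nH_n(c_n)$ are bounded in $L^1L^2$. Thus $\iint P_n\rho_n\le C$, which gives (21).

*Limit (III).* By (20), the stress $\Sigma_n=\mathbb K_n-\mathbb S_n+\rho_nH_n(c_n)I$ is equi-integrable. Use (4) with exponent $1$ and fixed $\Lambda$. Let $K\to\infty$ and then $s\to\infty$. This shows that $P_n$ is equi-integrable. It proves (21) unless $N=3$ and $\gamma<3/2$.

In that remaining situation we are in case (B) or (C). Let $Y_n=\iint\rho_n^{3/2}$, which is finite for each $n$. Apply Lemma 3 at a.e. time and integrate. Since $q<9/7<\gamma$ and $H_n$ is uniformly bounded,
$$
|\{|\Sigma_n|>s\}|\le C(1+Y_n)s^{-q},\qquad\iint(|\Sigma_n|-s)_+\le C(1+Y_n)s^{1-q}.
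$$
In (4), take $\Gamma=3/2$, $s=\Lambda^{3/2}$ and $K=s^{q-1}$. With $R=\Lambda K^3$ we obtain, for all large $R$,
$$
\iint_{\{\rho_n>R\}}\rho_n^\gamma\le C(1+Y_n)R^{-\theta},\qquad
\theta=\Big(3+\frac2{3(q-1)}\Big)^{-1}=\frac{3(k-2)}{16k-26}.
$$
Note that $\frac32-\theta=\gamma_k<\gamma$. Summing over dyadic levels gives
$$
\iint_{\{\rho_n>R\}}\rho_n^{3/2}\le C(1+Y_n)R^{\gamma_k-\gamma}.
$$
Therefore $Y_n\le|Q|R^{3/2}+C(1+Y_n)R^{\gamma_k-\gamma}$. One large value of $R$ bounds $Y_n$. Letting $R\to\infty$ in the last display then proves (21).

### Step 3. The remaining energies do not concentrate

Consider the times at which
$$
\|\rho_n\|_\Gamma+\|u_n\|_{H^1}+\|\mu_n\|_{H^1}\le\lambda .
$$
The other times have measure $O(1/\lambda)$. They contribute $O(1/\lambda)$ to $\iint\rho_n(|u_n|^2+|F_n(c_n)|)$. If $A\subset Q$ contains only points at the retained times, Sobolev's inequality gives
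$$
\iint_A\rho_n(|u_n|^2+\mu_n^2)\le C\lambda^2\|\rho_n\mathbf 1_A\|_{L^\Gamma(Q)}.
$$
By (9), we also have
$$
|F_n(c_n)|\le C(1+c_n^2)+|c_n|\,(|\mu_n|+|g_n|).\tag{22}
$$
Together with (16), (19) and (21), this shows that $\rho_n|u_n|^2$ and $\rho_nF_n(c_n)$ are equi-integrable. By (18) and Egorov's theorem,
$$
\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u\quad\text{in }L^1(Q).\tag{23}
$$

### Step 4. The effective viscous flux in limits (II) and (III)

Put $\nu=(2-\frac2N)\eta+\zeta$, $G_n=p_n-\nu(c_n)\operatorname{div}u_n$ and $b_n=\tau_j(\rho_n)$. Then $G_n$ is equi-integrable. The chain rule in (II), and DiPerna–Lions renormalization [DL] in (III), give
$$
\partial_tb_n+\operatorname{div}(b_nu_n)-\varepsilon\Delta b_n=h_n:=(\tau_j(\rho_n)-\rho_n\tau_j'(\rho_n))\operatorname{div}u_n-\varepsilon\tau_j''(\rho_n)|\nabla\rho_n|^2 .
$$
The sequence $h_n$ is bounded in $L^1$. The fluxes $\varepsilon\nabla b_n$, $\varepsilon\nabla\rho_n$ and $\varepsilon\nabla(\rho_nu_n)$ tend to $0$ in $L^1$.

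Almost every $z_0\in Q$ has the following properties.

- It is a Lebesgue point of $\rho$, $\rho u$, $\rho|u|^2$, $c$, $\mathbb K$, $\bar G$, $\bar b$, $\overline{Gb}$, and $\overline{(|G|-i)_+}$ for all $i\in\mathbb N$.
- $\overline{(|G|-i)_+}(z_0)\to0$ as $i\to\infty$.
- The limit measure of $|\nabla u_n|^2+|h_n|$ has finite upper density at $z_0$.

Fix such a point and put $v=u(z_0)$. Define
$$
e_n=\rho_n(|u_n-v|+|u_n-v|^2)+|\mathbb K_n-\mathbb K(z_0)|+\min(1,|c_n-c(z_0)|)\,|\nabla u_n| .
$$
By (20) and (23), the average of $e_n$ over $z_0+r\square$ tends to $0$ when first $n\to\infty$ and then $r\to0$.

Compose all fields with $z\mapsto z_0+rz$, and choose a diagonal sequence $r\to0$, $n=n(r)$. We can arrange that, on $\square$:

- $e_n$, $rh_n$ and the $\varepsilon$-fluxes tend to $0$ in $L^1$;
- $G_n$ is equi-integrable;
- $G_n$, $b_n$ and $G_nb_n$ tend in distributions to the constants $\bar G(z_0)$, $\bar b(z_0)$ and $\overline{Gb}(z_0)$.

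Since $0\le b_n\le\rho_n$, the rescaled $\partial_vb_n$ is negligible of order $1$.

Next subtract $v$ times the continuity equation from the momentum equation:
$$
\partial_t(\rho_n(u_n-v))+\operatorname{div}\big(\rho_n(u_n-v)\otimes u_n+\mathbb K_n-\mathbb K(z_0)-\mathbb S_n\big)+\nabla p_n=\varepsilon\Delta(\rho_n(u_n-v)).
$$
Take the divergence. With the viscosities frozen at $c(z_0)$, we have $\operatorname{div}\operatorname{div}\mathbb S_n=\nu\,\Delta\operatorname{div}u_n$. Freezing changes $\mathbb S_n$ and $G_n$ by $O(e_n)$. So the rescaled $\Delta_xG_n$ is negligible of order $2$.

Lemma 4, applied after subtracting the constant limits, gives $\overline{Gb}=\bar G\,\bar b$ at $z_0$.

At each point of $Q$, let $X,X'$ be independent variables distributed according to the Young measure of $\rho_n$. Write $\langle\cdot\rangle$ for their expectation, and $p(X)$ for the limiting pressure law at $(X,c)$. In (III), the term $\delta\rho_n^\beta$ tends to $0$ in $L^1$ by (21). We have proved
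$$
\nu(c)\Big(\overline{\tau_j(\rho)\operatorname{div}u}-\overline{\tau_j(\rho)}\operatorname{div}u\Big)=\mathcal C_j:=\tfrac12\big\langle(p(X)-p(X'))(\tau_j(X)-\tau_j(X'))\big\rangle.\tag{24}
$$

### Step 5. Strong convergence of the density in limits (II) and (III)

Let $a_0=a(\gamma-1)$ and $R=(2|H(c)|/a_0)^{1/(\gamma-1)}$, with the limiting function $H$. Then $R^{\gamma+1}\in L^1(Q)$. Indeed, $H$ can be unbounded only in case (A). There $c\in L^\infty H^1$, and $\frac{\gamma+1}{\gamma-1}\le5$ if $N=3$.

For $X\ge X'$ we have $p(X)-p(X')\ge(a_0X^{\gamma-1}-|H(c)|)(X-X')$. Hence
$$
\mathcal C_j\ge\tfrac{a_0}4\big\langle|\tau_j(X)-\tau_j(X')|^{\gamma+1}\big\rangle-CR^{\gamma+1},\qquad
-\mathcal C_j\le CR^{\gamma-1}\big\langle(X-X')^2\mathbf 1_{\{X,X'\le R\}}\big\rangle.\tag{25}
$$
By (24) and Cauchy–Schwarz, $\iint\mathcal C_j\le C\big(\iint\langle|\tau_j(X)-\tau_j(X')|^2\rangle\big)^{1/2}$. Combining this with the first inequality in (25) and letting $j\to\infty$ gives
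$$
\iint\langle|X-\rho|^{\gamma+1}\rangle<\infty.\tag{26}
$$

Extend all densities to $t<0$ by their initial values, and the velocities and $\varepsilon$ by zero. The limit $(\rho,u)$ is a renormalized solution of the continuity equation. In (II) this follows from [DL], because $\rho\in L^2$. In (III) it follows from (26) and Feireisl's lemma [FN, Lemma 3.8]. That lemma states that the renormalized equation passes to limits $\rho_n\rightharpoonup\rho$ in $L^1$, $u_n\rightharpoonup u$ in $L^2H^1$, provided that
$$
\sup_j\limsup_n\|\tau_j(\rho_n)-\tau_j(\rho)\|_{L^s}<\infty\quad\text{for some }s>2 .
$$

Let $D=\langle X\log X\rangle-\rho\log\rho$. Elementary inequalities give
$$
\big\langle(\sqrt X-\sqrt\rho)^2\big\rangle\le D\le C\big(1+\langle|X-\rho|^{(\gamma+1)/2}\rangle\big).
$$
In particular $D\in L^2$. The last expectation in (25) is at most $\min(R^2,8RD)$. If $\rho>4R$, it is also at most $R^2\langle\mathbf 1_{\{X\le R\}}\rangle\le4R^2D/\rho$. Thus
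$$
-\mathcal C_j/\nu(c)\le\mathcal A\min(1,D/\rho),\qquad\mathcal A:=CR^{\gamma+1}\in L^1,
$$
where $D/\rho=0$ on $\{\rho=0\}$.

Let $\mathcal L_j(z)=z\int_1^z\tau_j(s)s^{-2}ds$ and $D_j=\langle\mathcal L_j(X)\rangle-\mathcal L_j(\rho)$. Then $\mathcal L_j$ is convex, $z\mathcal L_j'-\mathcal L_j=\tau_j$, and $0\le D_j\uparrow D$. Subtract the renormalized equation for $\rho$ from the limit of those for $\rho_n$. The artificial diffusion has the favourable sign, so (24) gives
$$
\partial_tD_j+\operatorname{div}(D_ju)\le\big(\tau_j(\rho)-\langle\tau_j(X)\rangle\big)\operatorname{div}u-\mathcal C_j/\nu(c).
$$
By (26) and dominated convergence, the first term on the right tends to $0$ in $L^1$. Therefore
$$
\partial_tD+\operatorname{div}(Du)\le\mathcal A\min(1,D/\rho),\qquad D=0\ \text{ for }t<0.\tag{27}
$$

Since $\mathcal A/\rho$ need not be bounded, we use a logarithmic functional, in the spirit of [BJ]. For $0<e<1$, put
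$$
\varphi(s)=\log\frac{1+s/e}{1+s},\qquad\Psi(w,D)=w\,\varphi(D/w).
$$
The function $\Psi$ is one-homogeneous. It satisfies $0\le\Psi_D\le1/e$ and $|\Psi_w|\le C_e\min(1,D/w)$. Also $s\varphi'(s)\le1$.

For $h>0$, the bounded function $w=\tau_j(\rho)+h$ satisfies
$$
|\partial_tw+\operatorname{div}(wu)|\le(w\mathbf 1_{\{\rho>j\}}+h)\,|\operatorname{div}u| .
$$
As $w,D\in L^2$ and $u\in L^2H^1$, the DiPerna–Lions commutator lemma justifies the chain rule for $\Psi(w,D)$. The contribution of the source term of $w$ is at most
$$
C_e\iint(D\mathbf 1_{\{\rho>j\}}+h)\,|\operatorname{div}u| .
$$
Let $h\to0$ and $j\to\infty$. By (27), for a.e. $t$,
$$
\int\rho\,\varphi(D/\rho)(t)\le\iint\mathcal A\,\varphi'(D/\rho)\min(1,D/\rho)\le\iint\mathcal A .
$$
As $e\to0$, $\varphi(s)\to\infty$ for every $s>0$. Hence $D=0$ a.e. The Young measure is therefore a Dirac mass, and $\rho_n\to\rho$ in $L^1(Q)$.

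### Step 6. Identification of the limit

In all three limits, Vitali's theorem now gives $p_n\to p$ in $L^1(Q)$, and
$$
\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u,\qquad\sqrt{\rho_n}\,c_n\to\sqrt\rho\,c\qquad\text{in }L^2(Q).
$$

The sequence $\rho_nF_n'(c_n)=\rho_n\mu_n-\rho_ng_n$ is bounded in $L^s(Q)$ for some $s>1$. It tends to $0$ in measure on $\{\rho=0\}$. In limit (III) of case (C), Fatou's lemma forces $|c|<1$ a.e. on $\{\rho>0\}$. So in every case $\rho_nF_n'(c_n)\to\rho F'(c)$ in $L^1$, and
$$
\rho\mu=\rho f_c-\Delta c .
$$
In limit (III) of case (C), testing this equation with bounded truncations of $(\pm c-1)_+$ gives $|c|\le1$ a.e.

All drift terms now converge in distributions. In (I), $\rho_n(\mu_n-f_c)\rightharpoonup-\Delta c$ in $L^2(Q)$. By (20), the capillary force therefore tends to $-\Delta c\,\nabla c=-\operatorname{div}\mathbb K$. The term $\varepsilon c_n\Delta\rho_n$ converges by (20) and the weak convergence of $\nabla\rho_n$. In (II), all terms containing $\varepsilon$ vanish.

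By Step 3, (22) and (9), the functions $\rho_nF_n(c_n)$ and $\rho_nF_n''(c_n)|\sigma(c_n)|^2$ converge in $L^1(Q)$ to the corresponding limit expressions. In (I), the Fejér means $\sigma_m$ are bounded and converge to $\sigma(c)$ in $L^2H^1$, so they cause no change. Hence $E_n\to E$ and $\mathcal I_n\to\mathcal I$ in $L^1(0,T)$.

By (12), $\mathcal M_n$ is bounded in $L^\infty(0,T;\ell^2)$ and converges in $L^1$. It therefore converges to $\mathcal M$ in $L^2(0,T;\ell^2)$. The same holds for $\int\rho_n\sigma(c_n)\varphi$ with smooth $\varphi$. By Step 0, all stochastic integrals converge.

The dissipation is weakly lower semicontinuous, because $\eta(c_n)$ and $\zeta(c_n)$ converge boundedly in measure. So the equations and the energy inequality pass to the limit. In (I) and (II) we obtain the inequality in the form (13). After (II), the additional terms in (13) cancel, because the renormalized equation gives
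$$
\frac d{dt}\int\rho\log\rho=-\int\rho\operatorname{div}u .
$$
Thus $\delta$-solutions satisfy (2), and so does their limit in (III).

Finally, weak continuity in time and the initial conditions follow from convergence in $C([0,T];H^{-5})$ and the energy bounds. The initial law is the prescribed one by §5.1. This proves Theorem 1. ∎
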